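\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\sHom}{\mathcal{H}\textit{om}}
\DeclareMathOperator{\sExt}{\mathcal{E}\textit{xt}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\ho}{\mathsf h}
\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\sing}{\mathsf{sing}}
\newcommand{\reg}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\wJ}{\widetilde J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
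\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Compactified Jacobians of Extended ADE Curves via the Abel Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czapli\'nski, Krug, Lehn and Rollenske classified the stable sheaves on an extended ADE curve and described the reduction of their moduli space. We give short proofs of both theorems. The classification comes from a Riemann--Roch estimate on the whole curve. The geometry of the moduli space then follows from the smoothness of an Abel map, which also shows that the components have the expected multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

This article is about compactified Jacobians of a class of reducible, and often non-reduced, complex projective curves. The Jacobian of an integral curve can be compactified by torsion free sheaves of rank one, and since the work of Altman and Kleiman \cite{AK} the Abel map has been a basic tool for studying the result. On a non-integral curve one chooses a polarisation and uses semi-stable sheaves. If the curve is non-reduced, such a sheaf may have the same generic lengths as the structure sheaf without being generically a line bundle, and it is not clear beforehand that an Abel map reaches it.

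The curves in question are divisors $C=\sum_{v\in V}m_vC_v$ on a smooth projective surface whose components $C_v$ are smooth and meet transversally, no three in a point. Following \cite{CKLR}, such a divisor is called an \emph{extended ADE curve of type $\Gamma$} if
\begin{itemize}
\item its intersection graph $\Gamma$ is one of $\tilde A_n$ ($n\ge1$), $\tilde D_n$ ($n\ge 4$), $\tilde E_6$, $\tilde E_7$, $\tilde E_8$,
\item $m=(m_v)$ is the primitive positive null vector of the Cartan matrix of $\Gamma$,
\item every $C_v$ with $m_v>1$ is a rational $(-2)$-curve.
\end{itemize}
The reduced components may have any genus and any self-intersection. Such curves appear in codimension one in linear systems on K3 surfaces, so their compactified Jacobians occur as general singular fibres of Beauville--Mukai systems.

A sheaf on $C$ is \emph{of type $m$} if it is pure of dimension one and has length $m_v$ at the generic point of each $C_v$. For $\chi>0$ and a polarisation $H$, we write $\cM=\cM_\chi(C)$ for Simpson's moduli space of semi-stable sheaves of type $m$ with Euler characteristic $\chi$. The stable sheaves on cycles of rational curves were determined by L\'opez-Mart\'{\i}n \cite{LM}. For arbitrary extended ADE curves, Czapli\'nski, Krug, Lehn and Rollenske proved the next two theorems, apart from the last sentence of the second \cite[Thm.\ 1.1 \& 1.2]{CKLR}.

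\begin{theorem}\label{thm:class}
Suppose that $H$ satisfies Assumption \ref{ass:H}. Then all sheaves in $\cM$ are stable. There is a component $\wJ$ of $\Pic(C)$, determined by $H$ and $\chi$, such that these sheaves are exactly the
\[
L(x):=\sHom(\cI_x,L)\qquad\text{with } L\in\wJ,\ x\in C,
\]
where $\cI_x\subset\reg_C$ is the ideal of the closed point $x$. The sheaf $L(x)$ is locally free away from $x$, and it is locally free at $x$ if and only if $C$ is smooth at $x$.
\end{theorem}

\begin{theorem}\label{thm:moduli}
Under the same assumption, let $J$ be the product of the Jacobians of the $C_v$. The irreducible components of $\cM_\red$ are $\IP^1$-bundles $Y_v\to J$, one for each $v\in V$. They meet transversally along sections, with intersection graph $\Gamma$. Moreover, $\cM$ has multiplicity $m_v$ along $Y_v$.
\end{theorem}

A more detailed version is given in Theorem \ref{thm:full}. The multiplicities are those predicted in the introduction of \cite{CKLR}.

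Our purpose is to give a simpler proof. It has two steps. First, for a stable sheaf $F$ which is not a line bundle, we choose $L$ so that it agrees with $F$ modulo torsion on the reduced components. The genera of these components then cancel in the Riemann--Roch formula for $F\otimes L^{-1}$. This gives a non-zero map $L\to F$, and stability forces $F\cong L(x)$. The structure of $F$ along the multiple components is never examined. Second, the inclusion $L\subset L(x)$ extends to every deformation of $L(x)$, because a local generator of $L$ can be lifted. So the Abel map $\wJ\times C\to\cM$ is smooth, and the components of $\cM$, their intersections and their multiplicities can be read off from $C$.

The article is arranged as follows. Section \ref{sect:general} lists the general facts that we use. Theorem \ref{thm:class} is proved in Section \ref{sect:class} and Theorem \ref{thm:moduli} in Section \ref{sect:moduli}. No result of \cite{CKLR} is assumed. In Section \ref{sect:remarks} we compare the two proofs and say where the ideas come from.

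\section{Preliminaries on sheaves on curves}\label{sect:general}

Throughout, $C$ is an extended ADE curve. Schemes are separated and locally of finite type over $\IC$, sheaves are coherent, and points are closed unless called generic. We write $g_v$ for the genus of $C_v$ and $\mu_v(E)$ for the length of a sheaf $E$ at the generic point of $C_v$. For a line bundle $N$ on $C$, the Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\chi(E\otimes N)=\chi(E)+\sum_v\mu_v(E)\deg N_{|C_v}\,.
\end{equation}

\subsection{Picard schemes, moduli spaces and flatness}

We use four standard results.

\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F:Pic} The restriction map $\Pic(C)\to\prod_v\Pic(C_v)$ is surjective, and its kernel $G$ is a smooth connected linear algebraic group \cite[\S9.2, Cor.\ 11]{BLR}.
\item\label{F:M} The moduli space of semi-stable sheaves with fixed Hilbert polynomial on a polarised projective scheme is projective. Its completed local ring at a stable sheaf pro-represents the deformation functor of that sheaf \cite[Thm.\ 4.3.4 \& 4.5.1]{HL}.
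\item\label{F:flat} A map of $T$-flat sheaves on a $T$-scheme which is injective on all fibres is injective, with $T$-flat cokernel. This is the local criterion for flatness.
\item\label{F:Hom} Let $E,E'$ be $T$-flat sheaves on $C\times T$ with $\sExt^1(E_t,E'_t)=0$ for all $t\in T$. Then $\sHom(E,E')$ is $T$-flat and commutes with base change \cite[Thm.\ 1.10]{AK}.
\end{enumerate}
By \eqref{eq:RR}, the $\mu_v$ are locally constant in flat families. So $\cM$ is open and closed in a moduli space as in \ref{F:M}.

\subsection{Adding a point to a line bundle}

Let $L$ be a line bundle on $C\times T$ and $x\colon T\to C$ a morphism. We denote the ideal of the graph of $x$ by $\cI_x$ and put $L(x):=\sHom(\cI_x,L)$.

\begin{lemma}\label{lem:Lx}
\begin{enumerate}
\item The sheaf $L(x)$ is $T$-flat with pure fibres and commutes with base change. It contains $L$, and $L(x)/L$ is a line bundle on the graph of $x$.
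\item Let $F\supset L$ be a $T$-flat sheaf with pure one-dimensional fibres such that $F/L$ is $T$-flat with fibres of length one. Then $F/L$ is a line bundle on the graph of a morphism $x\colon T\to C$, and $F\cong L(x)$.
\item Let $T$ be a point. Then $L(x)$ is locally free away from $x$, and it is locally free at $x$ if and only if $C$ is smooth at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $T$ is a point. As $C$ is Gorenstein, $\sExt^j(\reg_x,L)$ is the skyscraper sheaf $\reg_x$ for $j=1$ and vanishes otherwise. Hence $\sExt^1(\cI_x,L)=0$, and there is an exact sequence $0\to L\to L(x)\to\reg_x\to0$. The sheaf $\sHom(\cI_x,L)$ is pure because $L$ is. The general case now follows from \ref{F:Hom} and \ref{F:flat}, since $\cI_x$ annihilates $L(x)/L$.

(ii) The sheaf $F/L$ is finite over $T$ and its direct image is a line bundle. So its scheme-theoretic support maps isomorphically onto $T$, and is the graph of some $x$. The multiplication $\cI_x\otimes F\to L$ defines a map $F\to L(x)$ which is the identity on $L$. On a fibre, its kernel has length at most one and so vanishes by purity. As $L_t$ has colength one on both sides, the map is bijective on fibres, hence bijective.

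(iii) If $L(x)$ is free at $x$, then the inclusion $L\subset L(x)$ shows that the maximal ideal of $\reg_{C,x}$ is principal, so $x$ is a smooth point. The rest is clear.
\end{proof}

\section{Stable sheaves on an extended ADE curve}\label{sect:class}

\subsection{The polarisation and a criterion for stability}

Put $O:=\{v\in V\mid m_v=1\}$ and $I:=V\setminus O$. The set $O$ is never empty. Let
\[
e_v:=\deg H_{|C_v}\,,\qquad e:=\sum_vm_ve_v\,,\qquad b_v:=\Bigl\lceil\frac{e_v}{e}\chi\Bigr\rceil\ge1\,.
\]
From now on we impose the condition of \cite[Assumption 3.12]{CKLR}.

\begin{assumption}\label{ass:H}
The polarisation satisfies $\sum_{o\in O}b_o=\chi+|O|-1$.
\end{assumption}

The numbers $\eps_v:=\frac{e_v}{e}\chi-(b_v-1)$ are positive, and the assumption gives $\sum_vm_v\eps_v=1-\sum_{i\in I}m_i(b_i-1)$. It follows that $b_i=1$ for all $i\in I$ and that $\sum_vm_v\eps_v=1$. For a sheaf $E$ on $C$ we define
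\[
\delta(E):=\chi(E)-\sum_v(b_v-1)\mu_v(E)\,.
\]
This integer is additive in exact sequences, and it is the length of $E$ if $E$ has finite support. A sheaf $F$ of type $m$ has Euler characteristic $\chi$ if and only if $\delta(F)=1$.

\begin{lemma}\label{lem:stab}
Let $F$ be of type $m$ with $\delta(F)=1$. Then semi-stability and stability of $F$ are both equivalent to
\begin{equation}\label{eq:stab}
\delta(E)\le0\qquad\text{for all subsheaves }E\subsetneq F\,.
\end{equation}
\end{lemma}

\begin{proof}
For $0\ne E\subsetneq F$, the semi-stability inequality $\chi(E)\le\frac\chi e\sum_ve_v\mu_v(E)$ can be written as
\[
\delta(E)\le\sum_v\eps_v\mu_v(E)\,.
\]
The right-hand side is positive, so \eqref{eq:stab} implies stability. It is less than $1$ unless $F/E$ has finite support, and in that case $\delta(E)=1-\delta(F/E)\le0$ anyway. So semi-stability implies \eqref{eq:stab}.
\end{proof}

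By additivity, \eqref{eq:stab} says that every non-zero quotient of $F$ has $\delta\ge1$.

\subsection{Stability of the sheaves \texorpdfstring{$L(x)$}{L(x)}}

Let $\Pic_{b_v}(C_v)$ be the variety of line bundles on $C_v$ with Euler characteristic $b_v$, that is, with $\delta=1$. It is isomorphic to the Jacobian of $C_v$, so it is a point for $v\in I$. We identify $J$ with $\prod_{v}\Pic_{b_v}(C_v)=\prod_{o\in O}\Pic_{b_o}(C_o)$ and set
\[
\wJ:=\{L\in\Pic(C)\mid\delta(L_{|C_v})=1\text{ for all }v\in V\}\,.
\]
By \ref{F:Pic}, the restriction map $\pi\colon\wJ\to J$ is a $G$-torsor, and $\wJ$ is a smooth connected component of $\Pic(C)$.

The fact that $m$ is a null vector of the Cartan matrix means that
\begin{equation}\label{eq:null}
\sum_{w\ne v}m_w\,C_v.C_w=2m_v\qquad\text{for all }v\in V\,.
\end{equation}
For a divisor $Z=\sum_vz_vC_v$ this gives the identity
\[
q(Z):=\sum_vz_v^2-\sum_{vw}z_vz_w=\frac12\sum_{vw}m_vm_w\Bigl(\frac{z_v}{m_v}-\frac{z_w}{m_w}\Bigr)^2,
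\]
in which $vw$ runs through the edges of $\Gamma$. Since $\Gamma$ is connected and $m$ is primitive, we have $q(C)=0$, and $q(Z)\ge1$ whenever $0<Z<C$.

\begin{lemma}\label{lem:L}
Let $L\in\wJ$. Then $\delta(L)=0$, and $\delta(L/E)=-\delta(E)\ge1$ for all $0\ne E\subsetneq L$.
\end{lemma}

\begin{proof}
We claim that $\delta(L_{|Z})=q(Z)$ for $0\le Z\le C$. This holds for $Z=0$. If $Z+C_v\le C$, the sequence
\[
0\to L_{|C_v}(-Z)\to L_{|Z+C_v}\to L_{|Z}\to0
\]
shows that adding $C_v$ to $Z$ changes the left-hand side by $1-Z.C_v$. The right-hand side changes by $1+2z_v-\sum_{w\ne v}z_w\,C_v.C_w$. These numbers agree, because either $z_v=0$, or $v\in I$ and $C_v^2=-2$. This proves the claim, and $\delta(L)=0$ follows.

We have $L/E=L_{|W}$ for a closed subscheme $\emptyset\ne W\subsetneq C$. Let $Z<C$ be the divisorial part of $W$. Then $\delta(L_{|W})=q(Z)+\ell$, where $\ell$ is the length of the kernel of $\reg_W\to\reg_Z$. If $Z\ne0$ then $q(Z)\ge1$, and if $Z=0$ then $\ell\ge1$.
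\end{proof}

\begin{cor}\label{cor:stable}
For all $L\in\wJ$ and $x\in C$, the sheaf $L(x)$ is stable and lies in $\cM$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:Lx}(i), it is of type $m$ with $\delta=1$. Let $0\ne E\subsetneq L(x)$. If $E=L$, then $\delta(E)=0$. Otherwise $E\cap L$ is a proper subsheaf of $L$, non-zero by purity, and $\delta(E)\le\delta(E\cap L)+1\le0$.
\end{proof}

\subsection{Every stable sheaf is of the form \texorpdfstring{$L(x)$}{L(x)}}

For line bundles this is a degree count.

\begin{lemma}\label{lem:lb}
Let $F\in\cM$ be a line bundle. There is an $o\in O$ such that, for smooth points $x$ of $C$, we have $F(-x)\in\wJ$ if and only if $x\in C_o$.
\end{lemma}

\begin{proof}
The integers $n_v:=\delta(F_{|C_v})-1$ are non-negative by Lemma \ref{lem:stab}. For $L\in\wJ$ they are the degrees of $F\otimes L^{-1}$, so \eqref{eq:RR} gives $\sum_vm_vn_v=\delta(F)-\delta(L)=1$. Hence $n_o=1$ for one $o\in O$, and all other $n_v$ vanish.
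\end{proof}

For $F\in\cM$ and $o\in O$, let $F_o$ be the restriction $F_{|C_o}$ modulo torsion. It is a line bundle on $C_o$ and a quotient of $F$, so $\delta(F_o)\ge1$. The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $F\in\cM$ not be a line bundle. Then $(F_o)_{o\in O}$ is a point of $J$. A line bundle $L\in\wJ$ satisfies $F\cong L(x)$ for some $x\in C$ if and only if $\pi(L)=(F_o)_{o\in O}$.
\end{prop}

\begin{proof}
Let $B:=\{o\in O\mid\delta(F_o)\ge2\}$. This set will turn out to be empty.

\emph{Step 1: removing the components in $B$.} For $o\in B$, let $N_o\subset\reg_C$ be the ideal of the subcurve $C-C_o$. It is a line bundle on $C_o$ of degree $-(C-C_o).C_o=-2$, by \eqref{eq:null}. The multiplication map $N_o\otimes F\to F$ is bijective at the generic point of $C_o$, and it kills torsion since $F$ is pure. Hence $N_oF\cong N_o\otimes F_o$ and $\delta(N_oF)=\delta(F_o)-2\ge0$.

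The sum $K:=\sum_{o\in B}N_oF\subset F$ is direct, as its terms are line bundles on distinct components. So $\delta(K)\ge0$. A singular point of $C$ lies on each of the curves $C-C_o$, and therefore
\begin{equation}\label{eq:K}
K\subset\cI_yF\qquad\text{for all }y\in C_\sing\,.
\end{equation}
In particular $K\ne F$, and \eqref{eq:stab} gives $\delta(K)=0$. Thus $Q:=F/K$ has $\delta(Q)=1$, and by \eqref{eq:stab} all its proper subsheaves have $\delta\le0$.

\emph{Step 2: finding a map.} Take any $L\in\wJ$ with $L_{|C_o}\cong F_o$ for all $o\in O\setminus B$. Such an $L$ exists because $\pi$ is surjective. We have $\deg L_{|C_v}=b_v-1+g_v$, with $g_v=0$ for $v\in I$. So \eqref{eq:RR} gives
\[
\chi(Q\otimes L^{-1})=\delta(Q)-\sum_v\mu_v(Q)g_v=1-\sum_{o\in O\setminus B}g_o\,.
\]
For $o\in O\setminus B$, the sheaf $K$ vanishes at the generic point of $C_o$, so $F\to F_o$ factors through $Q$. We obtain a map $Q\otimes L^{-1}\to\bigoplus_{o\in O\setminus B}\reg_{C_o}$ whose cokernel has finite support. On a curve, such a map is surjective on $\Ho^1$. Therefore
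\[
\ho^1(Q\otimes L^{-1})\ge\sum_{o\in O\setminus B}g_o\,.
\]
Adding the two formulas gives $\ho^0(Q\otimes L^{-1})\ge1$. So there is a non-zero map $f\colon L\to Q$.

\emph{Step 3: $f$ is injective.} If not, its image has $\delta\ge1$ by Lemma \ref{lem:L}, and so is all of $Q$. By \eqref{eq:K} and Nakayama's lemma, the stalk of $F$ at each singular point of $C$ is then generated by one element. The same holds at the smooth points, where $F$ is torsion free of rank one. So $F$ is locally a quotient of $\reg_C$. The kernel vanishes generically because $F$ is of type $m$, and hence vanishes because $\reg_C$ is pure. This makes $F$ a line bundle, a contradiction.

Since $f$ is injective, $Q$ is supported on all of $C$. So $B=\emptyset$, which is the first assertion, and $Q=F$. The cokernel of $f$ has finite length $\delta(F)-\delta(L)=1$, and Lemma \ref{lem:Lx}(ii) gives $F\cong L(x)$. Here $L$ was an arbitrary point of $\wJ$ over $(F_o)_{o\in O}$.

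Conversely, let $F\cong L(x)$ with $L\in\wJ$. The inclusion of $L$ induces non-zero maps $L_{|C_o}\to F_o$ between line bundles of the same degree, and these are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Semi-stability implies stability by Lemma \ref{lem:stab}. The sheaves $L(x)$ lie in $\cM$ by Corollary \ref{cor:stable}, and they exhaust $\cM$ by Lemma \ref{lem:lb} and Proposition \ref{prop:key}. The last sentence is Lemma \ref{lem:Lx}(iii).
\end{proof}

\section{Geometry of the moduli space}\label{sect:moduli}

\subsection{Smoothness of the Abel map}

By Lemma \ref{lem:L}, a non-zero proper quotient of $L\in\wJ$ cannot embed into $L$. So non-zero endomorphisms of $L$ are injective, and $\Ho^0(\reg_C)=\IC$. Hence there is a universal line bundle on $C\times\wJ$; see \cite[\S8.1, Prop.\ 4]{BLR}. Lemma \ref{lem:Lx}(i) and Theorem \ref{thm:class} now give a surjective morphism, the \emph{Abel map}
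\[
\phi\colon\wJ\times C\to\cM\,,\qquad(L,x)\mapsto L(x)\,.
\]
A singular point $x$ is determined by $L(x)$, as the only point where this sheaf is not free. So Proposition \ref{prop:key} and Lemma \ref{lem:lb} describe the fibres of $\phi$ as sets:
\begin{equation}\label{eq:fibres}
\phi^{-1}\bigl(L(x)\bigr)=
\begin{cases}
\pi^{-1}(\pi(L))\times\{x\}&\text{if }x\in C_\sing\,,\\
\bigl\{(L(x-y),y)\mid y\in C_o\setminus C_\sing\bigr\}&\text{if }x\in C_o\setminus C_\sing\,,\ o\in O\,.
\end{cases}
\end{equation}

\begin{prop}\label{prop:smooth}
The morphism $\phi$ is smooth of relative dimension one, and $\dim G=1$.
\end{prop}

\begin{proof}
We check the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of local Artinian $\IC$-algebras with residue field $\IC$, and let $(L,x)$ be an $A$-valued point of $\wJ\times C$. By \ref{F:M}, a lift of $\phi(L,x)$ to $A'$ is given by an $A'$-flat sheaf $F'$ on $C_{A'}$ with $F'\otimes_{A'}A\cong L(x)$.

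Let $x_0\in C$ be the point underlying $x$. Choose an affine neighbourhood $U$ of $x_0$ on which $L$ has a generator $s$, and lift $s$ to a section $s'$ of $F'$ over $U$. By \ref{F:flat}, the map $s'\colon\reg_{U_{A'}}\to F'_{|U}$ has an $A'$-flat cokernel $Q'$, and $Q'\otimes_{A'}A=L(x)/L$. Being supported at $x_0$, the sheaf $Q'$ is a quotient of $F'$ on the whole curve. The kernel $L'$ of $F'\to Q'$ is flat over $A'$ and restricts to $L$, so it is a line bundle. By Lemma \ref{lem:Lx}(ii), $F'\cong L'(x')$, where the graph of $x'$ is the support of $Q'$. Then $(L',x')$ is the required lift of $(L,x)$.

Since $\wJ\times C$ is connected, the relative dimension of $\phi$ is constant. It is $\dim G$ by the first line of \eqref{eq:fibres}, and $1$ by the second.
\end{proof}

\begin{cor}\label{cor:descent}
Let $Z\subset\wJ\times C$ be a reduced closed subscheme which is a union of fibres of $\phi$.
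\begin{enumerate}
\item The image $Y:=\phi(Z)$ is closed. If it is given the reduced structure, then $\phi^{-1}(Y)=Z$ as schemes.
\item Every morphism $a\colon Z\to T$ which is constant on the set-theoretic fibres of $\phi$ factors through a morphism $\alpha\colon Y\to T$. If $a$ is smooth, so is $\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
The set $Y$ is closed because $\phi$ is open and surjective. The scheme $\phi^{-1}(Y)$ is smooth over $Y$, hence reduced, hence equal to $Z$. For the same reason $Z\times_YZ$ is reduced. The two pull-backs of $a$ to this scheme agree on points, so they are equal, and $a$ descends along the faithfully flat map $Z\to Y$. Smoothness of $\alpha$ can be checked after composing with this smooth surjection.
\end{proof}

\subsection{The components and their intersections}

By \eqref{eq:fibres}, Corollary \ref{cor:descent} applies to $\wJ\times C_v$ for $v\in V$, to $\wJ\times\{x\}$ for $x\in C_\sing$, and to $\wJ\times(C_\sing)_\red$. We denote their images, as reduced closed subschemes of $\cM$, by $Y_v$, $S_x$ and $\Sigma$. Thus $\Sigma$ is the locus of sheaves which are not line bundles, and $S_x$ is the locus of those which are not free at $x$. The following statement contains Theorem \ref{thm:moduli}, and also the finer description in \cite[Thm.\ 4.12]{CKLR}.

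\begin{theorem}\label{thm:full}
\begin{enumerate}
\item The $Y_v$ are the irreducible components of $\cM_\red$. They are smooth of dimension $\dim J+1$, and $\cM$ has multiplicity $m_v$ along $Y_v$. If $\Gamma=\tilde A_n$, then $\cM$ is reduced.
\item For $v\ne w$, the scheme $Y_v\cap Y_w$ is the disjoint union of the $S_x$ with $x\in C_v\cap C_w$, and each of these is a smooth divisor in $Y_v$ and in $Y_w$. So the components meet transversally, with intersection graph $\Gamma$.
\item The rule $L(x)\mapsto(\pi(L),x)$ defines an isomorphism $\Sigma\cong J\times(C_\sing)_\red$. In particular, for $i\in I$ we have $Y_i\cong J\times C_i\cong J\times\IP^1$, and the $S_x$ with $x\in C_i$ are the constant sections.
\item For $o\in O$, there is a $\IP^1$-bundle $\alpha_o\colon Y_o\to J$ of which the $S_x$ with $x\in C_o\cap C_\sing$ are disjoint sections.
\item The connected components of the locus of line bundles are the $U_o:=Y_o\setminus\Sigma$ with $o\in O$. Each is a $G$-torsor over $J$. We have $G\cong\IG_m$ if $\Gamma=\tilde A_n$, and $G\cong\IG_a$ otherwise.
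\end{enumerate}
\end{theorem}

\begin{proof}
Under the smooth surjection $\phi$, the schemes $\cM$, $Y_v$ and $S_x$ pull back to $\wJ\times C$, $\wJ\times C_v$ and $\wJ\times\{x\}$. So the $Y_v$ are irreducible, they cover $\cM$, and none contains another. Smoothness, reducedness, codimensions, lengths at generic points and equality of closed subschemes can all be checked after a smooth surjective pull-back. As $\dim Y_v=\dim\wJ=\dim J+1$ by Proposition \ref{prop:smooth}, this proves (i) and (ii).

The smooth surjection $\pi\times\id\colon\wJ\times(C_\sing)_\red\to J\times(C_\sing)_\red$ has the same fibres as $\phi$, by \eqref{eq:fibres}. By Corollary \ref{cor:descent} it descends to a smooth bijective morphism on $\Sigma$. Such a morphism is an isomorphism, which proves (iii).

For (iv) and (v), fix a point $p\in C_o\setminus C_\sing$. Let $\Pic^0(C_o)$ act on the $o$-th factor of $J$, and define
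\[
a\colon\wJ\times C_o\to J\,,\qquad(L,x)\mapsto\pi(L)\otimes\reg_{C_o}(x-p)\,.
\]
This is the composite of $\pi\times\id$, an automorphism of $J\times C_o$ and the projection to $J$, so it is smooth. By \eqref{eq:fibres} it is constant on the fibres of $\phi$. Hence it descends to a smooth projective morphism $\alpha_o\colon Y_o\to J$ of relative dimension one. For $x\in C_o\cap C_\sing$, part (iii) identifies $S_x$ with $J$, and $\alpha_o$ restricts to a translation on it. So $S_x$ is a section.

The complement $U_o$ of these sections is the component $\wJ\otimes\reg_C(p)$ of $\Pic(C)$, and there $\alpha_o$ is the $G$-torsor $F\mapsto\pi(F(-p))$. The $U_o$ are disjoint, and they contain all line bundles in $\cM$ by Lemma \ref{lem:lb}. So a fibre of $\alpha_o$ is a smooth projective curve which consists of a copy of $G$ and one further point for each $x\in C_o\cap C_\sing$. As a connected linear group of dimension one, $G$ is $\IG_m$ or $\IG_a$. Hence every fibre is $\IP^1$, and a smooth projective family of such curves with a section is a $\IP^1$-bundle. Finally, $C_o\cap C_\sing$ has two points if $\Gamma=\tilde A_n$ and one point otherwise, which determines $G$.
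\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\subsection{Relation to the proof of Czapli\'nski, Krug, Lehn and Rollenske}

In \cite{CKLR}, a sheaf is cut into its pure restrictions to the curves $m_vC_v$ and gluing data at the intersection points. The restrictions are filtered, and the lengths of the gluing sheaves are bounded in terms of partitions of the $m_v$. The possible pieces are then identified and reassembled. A second argument decides when $L(x)\cong L'(x)$, using the local endomorphism algebras of the $\cI_x$ and the Picard groups of the curves they define. Proposition \ref{prop:key} replaces both arguments.

The map $\phi$ is taken from \cite[\S4.1]{CKLR}, and our map $a$ is a translate of the one in \cite[Prop.\ 4.11]{CKLR}. There the kernel of $d\phi$ is computed, and the $Y_o$ are constructed from universal extensions and then embedded into $\cM$. Proposition \ref{prop:smooth} makes these steps unnecessary. We have also kept the use of the form $q$ to prove stability, as in \cite[Prop.\ 3.19]{CKLR}, and Lemma \ref{lem:Lx} is a version in families of \cite[Lem.\ 2.3 \& 2.4]{CKLR}.

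The multiplicities in Theorem \ref{thm:full}(i) are the numerical part of \cite[Conj.\ 4.4]{CKLR}. That conjecture also asks for a product decomposition of the non-reduced locus as a scheme, about which we claim nothing.

\subsection{Relation to other work}

Katz \cite[\S3.2]{Katz} showed that stable sheaves of Euler characteristic one on a contractible curve are structure sheaves of subcurves. The device of producing a section and using stability to control its image is familiar from that setting. What is added in Proposition \ref{prop:key} is the choice of $L$ which makes it work for components of arbitrary genus. For $\chi=1$, Lemma \ref{lem:stab} is well known; see for example \cite[Lem.\ 2.4]{Lee}. Step 1 in the proof of Proposition \ref{prop:key} is analogous to the removal of subsheaves $\reg_{\IP^1}(-1)$ in Yoshioka's correspondences. Lee \cite{Lee} uses these to study the irreducible components of fibres of Beauville--Mukai systems.

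The smoothness of Abel maps of large degree for integral Gorenstein curves is proved in \cite[Thm.\ 8.4]{AK}. Melo, Rapagnetta and Viviani \cite[\S2]{MRV} use smooth twisted Abel maps to transfer local properties from Hilbert schemes to compactified Jacobians of reduced curves. They also study Abel maps of degree one and the reduced Kodaira fibres. Section \ref{sect:moduli} follows the same principle, with the twisting line bundle allowed to vary.

General singular fibres of Lagrangian fibrations, and of certain abelian fibrations, are studied by Hwang and Oguiso \cite{HO} and by Kim \cite{Kim}. For curves on K3 surfaces, the work of Hwang and Oguiso is offered in \cite[\S5.3]{CKLR} as evidence for the multiplicities. The proof given here does not need $\cM$ to be a fibre of such a fibration.

\end{document}
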